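\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[left=30mm,right=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Sch}{\mathsf{Sch}}
\newcommand{\bl}{\blacklozenge}
\newcommand{\wl}{\lozenge}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
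\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\hC}{\widehat{\mathcal C}}
\newcommand{\bA}{\mathbb A}
\newcommand{\bG}{\mathbb G}
\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\isom}{\xrightarrow{\sim}}

\begin{document}

\title[Reconstruction of fine log schemes]{Category-theoretic Reconstruction of Fine Log Schemes without Noetherian or Normality Hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the category of fs log schemes over a given base that satisfy an arbitrary selection of the conditions ``reduced'', ``quasi-compact'', ``quasi-separated'', ``separated'', and ``of finite type''. We prove that every equivalence between two such categories comes from a unique isomorphism of the bases (of their reductions, if reducedness is imposed). If quasi-compactness or finite type is imposed, then we assume that the base is quasi-separated; otherwise the base is arbitrary. The same holds for fine log schemes. This removes the Noetherian and normality hypotheses from a theorem of Yuji, together with its restrictions on the selected conditions. We show by an example that quasi-separatedness cannot be omitted.
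\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

We work inside a fixed Grothendieck universe $\mathbf U$. Let $\star$ be one of the words ``fs'' and ``fine'', let $S$ be a $\star$ log scheme, and let
\[\bl\subset\{\mathrm{red,\ qcpt,\ qsep,\ sep,\ ft}\}.\]
These five symbols stand for conditions on the underlying scheme of a log scheme over $S$: that it be reduced, and that it be quasi-compact, quasi-separated, separated, or of finite type over $S$. We denote by
\[\Sch^{\star}_{\bl/S}\]
the category of $\star$ log schemes over $S$ that satisfy all the conditions in $\bl$. Its terminal object $S_{\bl}$ is $S_{\red}$ if $\red\in\bl$, and $S$ otherwise. Replacing $S$ by $S_\bl$ does not change the category. The reconstruction problem therefore asks whether the abstract category determines $S_\bl$.

For schemes without log structure, this problem was solved by Mochizuki \cite{Mzk04} for locally Noetherian $S$ and $\bl=\{\mathrm{ft}\}$, by van Dobben de Bruyn \cite{vDdB} for arbitrary $S$ and $\bl=\varnothing$, and by Yuji \cite{Yu22} for locally Noetherian normal $S$ and $\mathrm{ft}\notin\bl$.

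For locally Noetherian fs log schemes and $\bl=\{\mathrm{ft}\}$, it was solved by Mochizuki \cite{Mzk04,Mzk15}, and a simpler proof was found by Hoshi and Nakayama \cite{HN}. The result closest to ours is due to Yuji \cite[Theorem A]{Yu24}. It treats equivalences $\Sch^{\mathrm{fs}}_{\bl/S}\isom\Sch^{\mathrm{fs}}_{\wl/T}$ where $S$ and $T$ are locally Noetherian and normal, and either $\mathrm{ft}\notin\bl\cup\wl$ or $\bl=\wl=\{\mathrm{ft}\}$. These logarithmic results do not cover non-Noetherian bases, non-saturated log structures, or the set $\bl=\{\mathrm{red,sep,ft}\}$. For this last set, \cite[Theorem 5.9]{Yu24} gives a statement that is conditional on the corresponding statement for schemes.

In the present paper, we allow all subsets $\bl$ and both fs and fine log structures. Our only hypothesis on the pair $(S,\bl)$ is the following:
\begin{equation}\tag{$\dagger$}\label{dag}
\text{if $\mathrm{qcpt}\in\bl$ or $\mathrm{ft}\in\bl$, then $S$ is quasi-separated.}
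\end{equation}
It holds for every $\bl$ when $S$ is locally Noetherian or affine.

\begin{thmA}[cf. Theorem \ref{main}]\label{A}
Let $\star,\ast\in\{\mathrm{fs,fine}\}$, let $S$ be a $\star$ log scheme and $T$ a $\ast$ log scheme, and let
\[\bl,\wl\subset\{\mathrm{red,qcpt,qsep,sep,ft}\}\]
be subsets such that $(S,\bl)$ and $(T,\wl)$ satisfy \eqref{dag}. Let $F:\Sch^\star_{\bl/S}\isom\Sch^\ast_{\wl/T}$ be an equivalence of categories.
\begin{enumerate}
\item There is exactly one family of isomorphisms of log schemes $X\isom F(X)$ that is functorial in $X$.
\item There is exactly one isomorphism of log schemes $\varphi:S_\bl\isom T_\wl$ such that $F$ is isomorphic to the functor given by composition with $\varphi$.
\end{enumerate}
\end{thmA}

It follows that the category also remembers its defining conditions. Let $\overline{\bl}$ be obtained from $\bl$ by adding qsep if $\mathrm{sep}\in\bl$, adding qcpt if $\mathrm{ft}\in\bl$, and adding qsep if $\mathrm{ft}\in\bl$ and the topological space of the base is locally Noetherian.

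\begin{corA}\label{B}
Let $\star,\ast,S,T,\bl,\wl$ be as in Theorem \ref{A}, with $S\ne\varnothing$. Then $\Sch^\star_{\bl/S}$ and $\Sch^\ast_{\wl/T}$ are equivalent if and only if $\star=\ast$, $S_\bl\cong T_\wl$, and $\overline{\bl}=\overline{\wl}$.
\end{corA}

In view of \cite{vDdB}, one might expect that \eqref{dag} is superfluous. This is false.

\begin{thmA}[cf. Section \ref{sec:example}]\label{C}
There exist non-isomorphic quasi-compact irreducible $\bQ$-schemes $S$, $T$ of dimension one such that, with the trivial log structures on $S$ and $T$,
\[\Sch^\star_{\bl/S}\simeq\Sch^\star_{\bl/T}\]
for $\bl=\{\mathrm{ft,sep}\}$ and $\bl=\{\mathrm{ft,qsep}\}$, and for both values of $\star$. The corresponding categories of schemes are equivalent as well.
\end{thmA}

We do not determine all the sets $\bl$ for which reconstruction fails when \eqref{dag} is violated.

The paper is organized as follows.
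\begin{itemize}
\item In Section \ref{sec:adm}, we isolate the two closure properties that the proof requires. They also hold, over any base, for the category of log schemes locally of finite type.
\item In Section \ref{sec:points}, we show that the image of the affine line under an equivalence has a strict zero section, and we use this to recover log points.
\item In Section \ref{sec:top}, we recover the underlying topological spaces.
\item In Section \ref{sec:scheme}, we recover the underlying schemes. An ideal is encoded by gluing two copies of a scheme along its zero scheme. The result is reduced whenever the original scheme is, so non-radical ideals can be detected even in a category of reduced objects.
\item In Section \ref{sec:log}, we characterize the logarithmic affine line by means of the squaring map, and we prove Theorem \ref{A} and Corollary \ref{B}.
\item In Section \ref{sec:example}, we prove Theorem \ref{C}.
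\end{itemize}

We use no earlier reconstruction theorem, but we borrow several ideas. Gluing along closed subschemes is used in \cite{vDdB,Yu22,Yu24}. The use of connected group objects to detect strictness, and of the logarithmic affine line to recover log structures, comes from \cite[Sections 4 and 5]{Yu24}.

\section*{Notations and Conventions}

\subsection*{Log Schemes}
All log schemes are fine, with log structures on the \'etale site. For a log scheme $X$, we write $\underline X$ for its scheme, $|X|$ for its space, $\alpha:\cM_X\to\cO_X$ for its log structure, and $\oM_X=\cM_X/\cO_X^\times$. We write $\cO(X)$ and $\cM(X)$ for the global sections of $\cO_X$ and $\cM_X$. Scheme-theoretic adjectives refer to underlying schemes, and connected spaces are non-empty.

A scheme over $\underline X$, such as a subscheme or $\bA^1_X$, carries the pulled-back log structure unless otherwise stated. The coordinate of $\bA^1_X$ is denoted by $u$. A \textbf{log point} is a log scheme whose underlying scheme is the spectrum of a field. For $x\in|X|$, the strict morphism $\Spec k(x)\to X$ is the \textbf{log residue field} at $x$, and we denote its source again by $x$. A morphism is \textbf{log-like} if it is an isomorphism on underlying schemes.

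\subsection*{Standard Facts}
We use the following facts; see \cite{Kato,Ogus} for the theory of charts, from which the first two follow.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} For $f:Y\to X$, the set of points at which $f^{-1}\oM_X\to\oM_Y$ is bijective is open, and $f$ is strict on this open set.
\item\label{L2} The category of $\star$ log schemes has fiber products. The scheme underlying $Y\times_XZ$ is finite over $\underline Y\times_{\underline X}\underline Z$. If $Y\to X$ is strict, then these two schemes agree and $Y\times_XZ\to Z$ is strict. In general, consider a geometric point of $Y\times_XZ$ with images $y,x,z$. Let $Q$ be the image of $\oM_{Y,y}\oplus\oM_{Z,z}$ in $\oM^\gp_{Y,y}\oplus_{\oM^\gp_{X,x}}\oM^\gp_{Z,z}$ if $\star=\mathrm{fine}$, and the saturation of this image if $\star=\mathrm{fs}$. Then the stalk of $\oM_{Y\times_XZ}$ is the quotient of $Q$ by a face.
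\item\label{L3} Two morphisms out of a reduced log scheme that agree on all log residue fields are equal. Indeed, the equalizer of the underlying morphisms is a subscheme containing every point, and the two maps on log structures then differ by units whose value at every point is $1$.
\end{enumerate}

\section{Admissible Categories}\label{sec:adm}

In this section, we introduce the class of categories to which our argument applies. We abbreviate ``locally of finite type over the base'' to ``lft''.

\begin{defi}\label{adm}
Let $S$ be a $\star$ log scheme and $\Pi\subset\{\red,\mathrm{lft}\}$. If $\red\in\Pi$, assume that $S$ is reduced. Let $\hC$ be the category of all $\star$ log schemes over $S$ with the properties in $\Pi$. A full subcategory $\cC\subset\hC$ is \textbf{admissible} over $S$ if the following conditions hold:
\begin{enumerate}[label=(\alph*)]
\item $S$ and all affine objects of $\hC$ belong to $\cC$.
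\item If $Y\to X$ is an affine morphism in $\hC$ and $X\in\cC$, then $Y\in\cC$.
\end{enumerate}
We say that $\cC$ is \textbf{of lft type} if $\mathrm{lft}\in\Pi$.
\end{defi}

\begin{lem}\label{isadm}
If $(S,\bl)$ satisfies \eqref{dag}, then $\Sch^\star_{\bl/S}$ is admissible over $S_\bl$.
\end{lem}

\begin{proof}
Put $\red$ in $\Pi$ if $\red\in\bl$, and put lft in $\Pi$ if $\mathrm{ft}\in\bl$. A morphism out of an affine scheme is separated, and it is quasi-compact if its target is quasi-separated. This gives (a). Affine morphisms are quasi-compact and separated, which gives (b).
\end{proof}

From here to the end of Section \ref{sec:log}, we \textbf{fix} admissible categories $\cC$ over $S$ and $\cD$ over $T$, and an equivalence
\[F:\cC\isom\cD.\]
The data $\star$ and $\Pi$ may differ on the two sides. We identify $F(S)$ with $T$, and we write objects of $\cD$ in the form $F(X)$. Anything proved for $F$ also holds for a quasi-inverse $F^{-1}$. We assume that $S$, and hence $T$, is non-empty, the other case being trivial.

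\begin{lem}\label{basic}
\
\begin{enumerate}
\item A morphism in $\hC$ that is bijective on $W$-valued points for all $W\in\cC$ is an isomorphism.
\item A cartesian square in $\cC$ is cartesian in $\hC$. Fiber products in $\hC$ are the usual ones if $\red\notin\Pi$, and their reductions otherwise.
\item $F$ preserves emptiness, decompositions into two open and closed parts, and connectedness.
\end{enumerate}
\end{lem}

\begin{proof}
Every object of $\hC$ is covered by affine open subschemes, which lie in $\cC$. Thus a morphism as in (i) is bijective on $W$-valued points for all $W\in\hC$, which proves (i). Assertion (ii) follows from (i) and \ref{L2}. For (iii), note that $\varnothing$ is the initial object, and that decompositions of $X$ correspond to morphisms from $X$ to the coproduct $S\sqcup S\in\cC$.
\end{proof}

For $X\in\cC$, let $|X|_0$ be the set of points whose log residue field belongs to $\cC$. If $\cC$ is not of lft type, then $|X|_0=|X|$. If it is, then $|X|_0$ consists of the points that are closed in some affine open subset \cite[Tag 01TA]{Stacks}. In both cases, $|X|_0$ meets every non-empty locally closed subset of $|X|$. Moreover, by the same reference in the lft case, every morphism to $X$ from a log point of $\cC$ has its image in $|X|_0$.

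\begin{defi}\label{constr}
Let $X\in\cC$.
\begin{enumerate}
\item For a reduced closed subscheme $Z\subset X$ with ideal $I$, let $H_Z\subset\bA^1_X$ be the closed subscheme defined by $uI$. It is the union of $\bA^1_Z$ and the zero section $s:X\to H_Z$.
\item Let $\cI(X)$ be the set of quasi-coherent ideals of $\cO_X$, which we require to be of finite type if $\cC$ is of lft type. The \textbf{double} of $X$ along $I\in\cI(X)$ is
\[D_I=\Spec_X(\cO_X\times_{\cO_X/I}\cO_X),\]
together with its two evident sections $i_1,i_2:X\to D_I$.
\end{enumerate}
Both $H_Z$ and $D_I$ are strict and affine over $X$. They are reduced if $X$ is reduced, and of finite type over $X$ if $\cC$ is of lft type. Hence they belong to $\cC$.
\end{defi}

\section{Log Points}\label{sec:points}

In this section, we prove that $F$ preserves log points. We identify elements of $\cO(X)$ with morphisms $X\to\bA^1_S$, and we write
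\[R=F(\bA^1_S).\]
This is a ring object of $\cD$.

\begin{prop}\label{zero}
The zero section $T\to R$ is a strict immersion.
\end{prop}

\begin{proof}
A section of a morphism of schemes is an immersion. By \ref{L1}, it suffices to check strictness at each $t\in|T|_0$. Write $t=F(X)$ and $V=F(\bA^1_X)$. By Lemma \ref{basic}, the objects $X$, $\bA^1_X$, $V$ are connected, and $V$ is the fiber of $R$ at $t$ or the reduction of this fiber. Thus $V\to R$ is strict. Moreover, $V$ is a ring object over $t$, with zero and unit sections $e_0,e_1:t\to V$.

Let $\iota:z\to V$ be the log residue field at the image of $e_0$. We obtain log-like morphisms $t\to z\to t$ whose composite is the identity. Hence
\[\oM_z^\gp=\oM_t^\gp\oplus K,\qquad K=\ker(\oM_z^\gp\to\oM_t^\gp).\]
Here $K$ is a locally constant \'etale sheaf with finitely generated stalk. We have to show that $K=0$.

Let $W$ be the scheme $\underline V$, equipped with the log structure pulled back from $V\times_tz$ along the section $V\to V\times_tz$ induced by $t\to z$. We have log-like morphisms $s:V\to W$ and $a:W\to V$ with $as=\id$, and a projection $b:W\to z$. In particular, $W\in\cD$. We claim that $a$ and $b$ induce an identification
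\begin{equation}\label{split}
\oM_W^\gp=\oM_V^\gp\oplus K_V,
\end{equation}
where $K_V$ is the pull-back of $K$.

Indeed, by \ref{L2}, a stalk of $\oM_W$ is the quotient by a face of a monoid $Q$ whose groupification is the stalk of the right-hand side. The section $s$ shows that this face is killed by the projection to $\oM_V^\gp$. Suppose that $m+n$ is killed by this projection, where $m\in\oM_V$ and $n\in\oM_z$. Since $\oM_V$ is sharp, and only $0\in\oM_z$ maps to $0\in\oM_V$, we get $m=n=0$. In the fine case, every element of $Q$ has the form $m+n$. In the fs case, every element has a positive multiple of this form, and $Q^\gp$ is torsion-free. So the face is trivial, which proves \eqref{split}.

Now form the product $a\cdot(\iota b)$ in the ring $\Hom_t(W,V)$. Its composite with $s$ is $\id_V\cdot0=0$. As $s$ is log-like and $\iota$ is a strict immersion, we have $a\cdot(\iota b)=\iota c$ for a unique $t$-morphism $c:W\to z$. By \eqref{split}, $c$ induces an endomorphism
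\[\gamma:K_V=c^{-1}(\oM_z^\gp/\oM_t^\gp)\longrightarrow\oM_W^\gp/\oM_V^\gp=K_V.\]
For $i=0,1$, the morphism $e_i\times\id_z:z\to V\times_tz$ factors through $W$, since its composite with the log-like morphism $t\to z$ does. Call the resulting morphism $j_i:z\to W$. The stalk of $\gamma$ at $e_i$ is the endomorphism of $K$ induced by $cj_i$. We have
\[\iota cj_0=0\cdot\iota=0,\qquad \iota cj_1=1\cdot\iota=\iota.\]
Hence $\gamma$ is zero at $e_0$ and is the identity at $e_1$. The locus where $\gamma$ vanishes is open and closed, and $V$ is connected. Therefore $K=0$.
\end{proof}

\begin{prop}\label{points}
An object $X\in\cC$ is a log point if and only if $F(X)$ is a log point.
\end{prop}

\begin{proof}
By symmetry, it suffices to treat the case where $F(X)$ is a log point. Then $X$ is connected.

Suppose that $X$ has a reduced closed subscheme $Z$ with $\varnothing\ne|Z|\ne|X|$. Put $H=H_Z$. Then $H$ and $F(H)$ are connected. The section $s:X\to H$ is a base change of the zero section of $\bA^1_S$, so $F(s)$ is strict by Proposition \ref{zero} and Lemma \ref{basic} (ii). Its image $o$ is a rational point of a scheme over a field, hence a closed point. By \ref{L1}, the morphism $F(H)\to F(X)$ is strict near $o$.

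The morphism $Z\to H$ given by $u=1$ has empty fiber product with $s$. Hence $F(H)$ has a point other than $o$, and by connectedness $\{o\}$ is not open. So there is a non-empty affine open subscheme $F(W)\subset F(H)\setminus\{o\}$ that is strict over $F(X)$. Since $W\times_HX=\varnothing$, the function $u$ is invertible on $W$. Thus $W\to X$ factors through $Z$.

Take a non-empty affine open $U\subset X\setminus Z$. Then $W\times_XU=\varnothing$. On the other hand, the scheme underlying $F(W)\times_{F(X)}F(U)$ is a product of two non-empty schemes over a field, and is non-empty. This contradicts Lemma \ref{basic} (ii). It follows that $|X|$ is a single point, and in particular that $X$ is affine.

Let $f\in\cO(X)$ be nilpotent. It vanishes on the non-empty object $X_\red$. Hence $F(f):F(X)\to R$ maps the log point $F(X)$ into the image of the zero section. By Proposition \ref{zero}, it factors through the zero section. Thus $f=0$.
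\end{proof}

\begin{cor}\label{set}
\
\begin{enumerate}
\item $F$ preserves log residue fields and induces functorial bijections $|X|_0\isom|F(X)|_0$.
\item If $i$ is a strict immersion in $\cC$, then $F(i)$ is strict.
\item $\cC$ is of lft type if and only if $\cD$ is.
\end{enumerate}
\end{cor}

\begin{proof}
The connected components of the category of log points of $\cC$ over $X$ are indexed by $|X|_0$. The log residue fields are the terminal objects of these components. This proves (i).

The composite of a log residue field with a strict immersion is a log residue field. Thus, for $i:Y\to X$ as in (ii), $F(i)$ is strict at every point of $|F(Y)|_0$. It is then strict everywhere by \ref{L1}.

Finally, the isomorphism classes of log points of $\cC$ can be indexed by a $\mathbf U$-small set exactly when $\cC$ is of lft type, since otherwise arbitrarily large fields occur. This proves (iii).
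\end{proof}

\section{The Underlying Topological Space}\label{sec:top}

In this section, we recover the topology. We identify the sets $|X|_0$ and $|F(X)|_0$.

\begin{lem}\label{big}
Assume that $\cC$ is not of lft type, so that $|X|=|F(X)|$ as sets.
\begin{enumerate}
\item Every closed subset of $X$ is locally closed in $F(X)$.
\item $X$ is reduced if and only if $F(X)$ is reduced.
\item The zero section of $R$ has closed image.
\end{enumerate}
\end{lem}

\begin{proof}
Let $I\in\cI(X)$, and consider the sections $i_1,i_2$ of $D_I$. As sets, $V(I)=i_2^{-1}(i_1(X))$. The image of the section $F(i_1)$ is locally closed, which proves (i).

For (ii), we use a criterion due, for schemes, to Moret-Bailly (see \cite[Section 3]{vDdB}): $X$ is reduced if and only if its log residue fields form an epimorphic family. One implication is \ref{L3}. For the other, consider the two sections of the double along the nilradical.

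We turn to (iii). Let $F(W)\subset R$ be the closure of the zero section, with its reduced structure. Let $f\in\cO(W)$ correspond to the inclusion $F(W)\to R$. The set $V(f)$ is the image of the zero section, so it is open and dense in $F(W)$.

Let $p:D\to W$ be the double along $(f^2)$. By (ii), the objects $W$, $D$, $F(D)$ are reduced. The images of $F(i_1)$ and $F(i_2)$ cover $F(D)$, and their intersection is dense in each of them. Hence each image is dense and locally closed, and therefore open. The morphisms
\[F(0\circ p),\ F(f\circ p):F(D)\to R\]
agree on the intersection of these two open subschemes, by \ref{L3}. We may therefore glue the first morphism on the image of $F(i_1)$ to the second on the image of $F(i_2)$. The result corresponds to a function on $D$ whose restrictions along $i_1$ and $i_2$ are $0$ and $f$.

It follows that $f$ is a section of the ideal $(f^2)$. Thus $V(f)$ is open and closed in $W$. By Lemma \ref{basic} (iii), it is closed in $F(W)$, so it is all of $F(W)$.
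\end{proof}

\begin{prop}\label{top}
The bijections $|X|_0\to|F(X)|_0$ extend to functorial homeomorphisms $|X|\isom|F(X)|$. If an open subscheme $U\subset X$ belongs to $\cC$, then $F(U)$ is the corresponding open subscheme of $F(X)$.
\end{prop}

\begin{proof}
Let $Z\subset X$ be a reduced closed subscheme. We first show that $Z\cap|X|_0$ is closed in $|F(X)|_0$.

Assume that $\cC$ and $\cD$ are of lft type. For $x\in|X|_0$, the fiber $H_Z\times_Xx$ is $\bA^1_x$ if $x\in Z$, and is $x$ otherwise. By Lemma \ref{basic} and Corollary \ref{set}, the fiber of $F(H_Z)\to F(X)$ at $x$ is connected with more than one point in the first case, and is a single point in the second. Hence this morphism is quasi-finite at $F(s)(x)$ if and only if $x\notin Z$. The claim follows, since the quasi-finite locus of a morphism locally of finite type is open \cite[Tag 01TI]{Stacks}.

Assume next that $\cC$ and $\cD$ are not of lft type (compare the use of base change in \cite[Lemma 3.7]{vDdB}). Write $\bA^1_{F(X)}=F(Y)$. Let $E\subset|Y|$ be the union of the zero section and the inverse image of $Z$. By Lemma \ref{big} (iii), applied to $F^{-1}$, the set $E$ is closed in $Y$. So it is locally closed in $\bA^1_{F(X)}$. Let $x$ lie in the closure of $Z$ in $F(X)$. Since $\bA^1_{F(X)}\to F(X)$ is an open map, the closure of $E$ in $\bA^1_{F(X)}$ contains the whole line over $x$. Thus $E$ meets this line in an open subset, which cannot consist of the origin alone. Therefore $x\in Z$.

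By symmetry, $|X|_0\to|F(X)|_0$ is a homeomorphism. The open subsets of $|X|$ correspond bijectively to those of $|X|_0$, and schemes are sober. So this homeomorphism extends uniquely and functorially.

Finally, a morphism $W\to X$ in $\cC$ factors through an open subscheme $U$ if and only if it maps $|W|_0$ into $U$. The same holds in $\cD$, and the last assertion follows from Lemma \ref{basic} (i).
\end{proof}

\section{The Underlying Scheme}\label{sec:scheme}

In this section, we recover first the ideals and then the structure sheaf. We identify the spaces $|X|$ and $|F(X)|$.

\begin{prop}\label{ideals}
There are isomorphisms of ordered sets $\cI(X)\isom\cI(F(X))$, written $I\mapsto I'$, that are compatible with taking inverse image ideals along morphisms of $\cC$.
\end{prop}

\begin{proof}
Let $Y\to X$ be a morphism in $\cC$ with two sections $i_1,i_2$. We claim that these data form a double if and only if $i_1,i_2$ are strict closed immersions whose ideals $J_1,J_2$ satisfy $J_1\cap J_2=0$. Necessity is clear. Conversely, under these conditions the sections cover $Y$, so $Y\to X$ is strict. Moreover,
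\[\cO_Y=\cO_Y/J_1\times_{\cO_Y/(J_1+J_2)}\cO_Y/J_2.\]
Thus $\underline Y$ is obtained by gluing two copies of $\underline X$ along the equalizer of the sections, whose ideal is $I=i_2^{-1}(J_1)\cO_X$. In the lft case, $I$ is of finite type, because a section of a morphism locally of finite type is locally of finite presentation. This proves the claim.

Now let $I\in\cI(X)$. The sections $F(i_1),F(i_2)$ of $F(D_I)$ are strict closed immersions, by Corollary \ref{set} (ii) and Proposition \ref{top}. Let $g$ be a function on an affine open $F(U)\subset F(D_I)$ that vanishes on both sections. It corresponds to a morphism $U\to F^{-1}(\bA^1_T)$ whose restrictions to $i_1^{-1}(U)$ and $i_2^{-1}(U)$ factor through the zero section. This zero section is a strict closed immersion, by Propositions \ref{zero} and \ref{top}. Since $U$ is the scheme-theoretic union of $i_1^{-1}(U)$ and $i_2^{-1}(U)$, the morphism itself factors through the zero section. Hence $g=0$.

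By the claim, $F(D_I)=D_{I'}$ for a unique $I'\in\cI(F(X))$. By symmetry, $I\mapsto I'$ is bijective. Finally, let $h:W\to X$ be a morphism and $J\in\cI(W)$. Then $I\cO_W\subset J$ if and only if there is a morphism $D_J\to D_I$ over $h$ that is compatible with both sections. This gives the compatibility with inclusions and with inverse images.
\end{proof}

In particular, $I\mapsto I'$ preserves finite sums. It preserves arbitrary sums if the categories are not of lft type.

\begin{lem}\label{principal}
If $I,J\in\cI(X)$ are locally principal, then so are $I'$ and $J'$, and $(IJ)'=I'J'$.
\end{lem}

\begin{proof}
Both assertions are local on $X$. For the first, assume that $F(X)$ is affine. Write $I'=\sum_\lambda I_\lambda'$ as a non-empty sum of principal ideals, which we take to be finite in the lft case. Then $I=\sum_\lambda I_\lambda$. By Nakayama's lemma, each point has a neighborhood on which $I=I_\lambda$ for some $\lambda$. On that neighborhood, $I'$ is principal.

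For the second, assume that $I=(a)$ and $J=(b)$. On $\bA^2_X$, with coordinates $u,v$, write $(u)'(v)'=L'$. Then $L\subset(u)\cap(v)=(uv)$, so $(u)'(v)'\subset(uv)'$. Pulling back along the section $(a,b)$ gives $I'J'\subset(IJ)'$. The same argument, applied to $F^{-1}$ and the ideals $I'$, $J'$, gives the opposite inclusion.
\end{proof}

\begin{lem}\label{rigid}
Let $\psi$ be an endomorphism of the functor $X\mapsto(\cO(X),\times)$ on $\cC$. If $\psi(u)$ generates the ideal $(u)$ on every $\bA^1_X$, then $\psi$ is the identity.
\end{lem}

\begin{proof}
It suffices to treat an affine object $X$, say with $\cO(X)=B$. Write $\psi(u)=P(u)=\sum c_iu^i\in B[u]$. By functoriality, $\psi(a)=P(a)$ for every function $a$ on an object over $X$. The identity $P(uv)=P(u)P(v)$ says that the $c_i$ are orthogonal idempotents. By hypothesis, $c_1$ is a unit. Hence $P(u)=u$.
\end{proof}

\begin{prop}\label{scheme}
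There are isomorphisms of schemes $\underline X\isom\underline{F(X)}$ that are functorial in $X\in\cC$.
\end{prop}

\begin{proof}
Let $e$ be the zero section of $\bA^1_X$. Its ideal $(u)$ is the largest element of $\cI(\bA^1_X)$ whose inverse image under $e$ is zero. The ideal of the closed immersion $F(e)$ has the analogous description, so it equals $\cJ=(u)'$. Let $N_X=\cJ/\cJ^2$, regarded as a module on $F(X)$.

By Lemma \ref{principal}, $N_X$ is locally generated by one element. Suppose that a local function $g$ annihilates it. After shrinking $X$, we may write $(g)=(a)'$. The inclusion $g\cJ\subset\cJ^2$ then gives $(au)\subset(u^2)$, by Lemma \ref{principal}. Hence $a=0$ and $g=0$. Thus $N_X$ is an invertible sheaf.

For $a\in\cO(X)$, let $m_a$ be the endomorphism $u\mapsto au$ of $\bA^1_X$. Then $F(m_a)$ fixes $F(e)$, so it acts on $N_X$ as multiplication by a function
\[\theta(a)\in\cO(F(X)).\]
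The map $\theta$ is multiplicative. It is also functorial. Indeed, for $W\to X$, Proposition \ref{ideals} shows that the pull-back of $N_X$ maps onto $N_W$, compatibly with the actions.

The inverse image of $(u)$ under $m_a$ is $(a)(u)$. Hence the inverse image of $\cJ$ under $F(m_a)$ is $(a)'\cJ$. It follows that $\theta(a)N_X=(a)'N_X$, that is,
\[(\theta(a))=(a)'.\]
The same construction for $F^{-1}$ gives a map in the opposite direction. By Lemma \ref{rigid}, both composites are the identity. So $\theta$ is bijective.

To prove additivity, put $a\oplus b=\theta^{-1}(\theta(a)+\theta(b))$. Over an affine object $X$ with $\cO(X)=B$, this functorial operation is given by a polynomial $G(u,v)\in B[u,v]$. Since $\theta$ is multiplicative and $\theta(0)=0$, we have
\[G(wu,wv)=wG(u,v),\qquad G(u,0)=u,\qquad G(0,v)=v\]
in $B[u,v,w]$. Hence $G=u+v$.

Thus $\theta$ is a functorial ring isomorphism. The open subschemes of $X$ that belong to $\cC$ form a basis of the topology, so Proposition \ref{top} and $\theta$ give the required isomorphism.
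\end{proof}

\section{The Log Structure}\label{sec:log}

In this section, we recover log structures and prove the main theorem. We identify $\underline X$ with $\underline{F(X)}$ by Proposition \ref{scheme}.

\begin{lem}\label{strict}
$F$ preserves strict morphisms. In particular, $F(\bA^1_X)=\bA^1_{F(X)}$.
\end{lem}

\begin{proof}
Let $f:Y\to X$ be a morphism in $\cC$. Apply Lemma \ref{basic} (i) to $Y\to(\underline Y,f^*\cM_X)$. We find that $f$ is strict if and only if, for every $g:W\to X$ in $\cC$, each factorization of $\underline g$ through $\underline f$ comes from a unique factorization of $g$ through $f$. This condition is preserved by $F$.
\end{proof}

For $X\in\cC$, let $L_X\in\cC$ be the product of $X$ with the log scheme defined by $\bN\to\bZ[u]$, $1\mapsto u$. It is log-like over $\bA^1_X$, and it has a tautological section $\tau\in\cM(L_X)$ with $\alpha(\tau)=u$. The pair $(L_X,\tau)$ represents the functor $W\mapsto\cM(W)$ on log schemes over $X$.

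\begin{lem}\label{initial}
Let $x\in\cC$ be a log point. Let $\cE_x$ be the full subcategory of $\cC_{/\bA^1_x}$ consisting of the log-like morphisms $Y\to\bA^1_x$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $Y\to\bA^1_x$ is an isomorphism over $\bG_{m,x}$, and
\item the $x$-endomorphism $u\mapsto u^2$ of $\bA^1_x$ lifts to an endomorphism of $Y$.
\end{enumerate}
Then $L_x$ is an initial object of $\cE_x$.
\end{lem}

\begin{proof}
The endomorphism $\tau\mapsto\tau^2$ shows that $L_x\in\cE_x$. Let $\cP$ be the direct image on $\bA^1_x$ of the sheaf $\cM_{\bG_{m,x}}$. For each $Y\in\cE_x$, restriction gives a map $r_Y:\cM_Y\to\cP$.

Choose a separable closure of $k(x)$. It determines a geometric point $\bar x$ of $x$ and a geometric point $o$ at the origin. Put $P=\oM_{x,\bar x}$, and let $E$ be the fraction field of the strict henselization $\cO_o$. Every element of $\cP_o$ has the form $mg$ with $m\in\cM_{x,\bar x}$ and $g\in E^\times$, uniquely up to $k(\bar x)^\times$. So we may define
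\[\nu:\cP_o\to P\times\bZ,\qquad \nu(mg)=(\overline m,\ord(g)).\]
The map $r_{L_x}$ is injective, and the stalk of its image at $o$ is $\nu^{-1}(P\times\bN)$.

A morphism $L_x\to Y$ over $\bA^1_x$ is the same as a factorization of $r_Y$ through $r_{L_x}$, since all the required compatibilities can be checked on $\bG_{m,x}$. It therefore suffices to show that
\[Q=\nu(r_Y(\cM_{Y,o}))\]
is contained in $P\times\bN$.

The monoid $Q$ is a quotient of $\oM_{Y,o}$, so it is finitely generated. If $n\in\cM_{Y,o}$ maps to $(0,k)$, then $r_Y(n)=\alpha(n)\in\cO_o$, so $k\geq0$. As $P$ is fine and sharp, there is a homomorphism $\ell:P\to\bN$ with $\ell^{-1}(0)=\{0\}$. By considering generators of $Q$, we find a constant $c$ such that
\[k+c\,\ell(p)\geq0\qquad\text{for all }(p,k)\in Q.\]
By (b), if $(p,k)\in Q$, then $(p,2k)\in Q$. Hence $2^jk+c\,\ell(p)\geq0$ for all $j\geq 0$, which forces $k\geq0$.
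\end{proof}

\begin{rem}
Condition (b) cannot be omitted. Let $x$ be the standard log point, with generator $m$. Let $Y$ have the chart freely generated by $m_1\mapsto0$ and $\tau\mapsto u$, and map $Y$ to $\bA^1_x$ by $m\mapsto m_1\tau$. Then $Y$ satisfies (a), but there is no morphism $L_x\to Y$ over $\bA^1_x$. Indeed, the direct image log structure from $\bG_{m,x}$ contains $m/u$, while $\cM_{L_x}$ does not. For this reason, we do not use the description of $L_X$ as a direct image in Lemma 5.3 of the arXiv version of \cite{Yu24}.
\end{rem}

\begin{prop}\label{logline}
For every $X\in\cC$, there is an isomorphism $F(L_X)\isom L_{F(X)}$ over $\bA^1_{F(X)}$.
\end{prop}

\begin{proof}
Put $Y=F(L_X)$. It is log-like over $\bA^1_{F(X)}$, and strict over $F(X)$ away from the zero section. Let $x\in|X|_0$. By Lemma \ref{strict}, the fiber of $Y$ at $x$ is $F(L_x)$, and $F$ induces an equivalence $\cE_x\isom\cE_{F(x)}$. By Lemma \ref{initial}, this fiber is $L_{F(x)}$. In particular, the stalk of $\oM_Y$ at $(\bar x,0)$ is $\oM_{F(X),\bar x}\oplus\bN$.

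Lift the generator of $\bN$ to a section $\tau_1$ of $\cM_Y$ on an \'etale neighborhood $Y_1$ of $(\bar x,0)$, and put $h=\alpha(\tau_1)$. On the fiber, $h$ is a uniformizer at the origin. After shrinking $Y_1$, we may therefore assume that $V(h)$ is \'etale over $\underline X$. By \ref{L1}, we may also assume that the morphism $Y_1\to L_{F(X)}$ defined by $\tau_1$ is strict. As $x$ runs through $|X|_0$, these neighborhoods cover the zero section.

The class of $\tau_1$ in $\oM_Y$ is intrinsically determined by $Y\to F(X)$. It is zero where this morphism is strict, and elsewhere it is the unique irreducible element that does not come from $\oM_{F(X)}$. Hence the subschemes $V(h)$ descend to a closed subscheme $E\subset\bA^1_{\underline X}$ that is intrinsically attached to $Y\to F(X)$. Its support is contained in the zero section and contains $(x,0)$ for all $x\in|X|_0$, so it is the zero section. Thus $E\to\underline X$ is an \'etale universal homeomorphism, hence an isomorphism. We conclude that $E=V(u-\epsilon)$ for some $\epsilon\in\cO(X)$.

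The formation of $E$ commutes with strict base change. Take $W=\bG_{m,X}$, with coordinate $w$. The $W$-automorphism $\tau\mapsto w\tau$ of $L_W$ has underlying map $u\mapsto wu$, and its image under $F$ must preserve $E_W$. Hence $w\epsilon=\epsilon$, which gives $\epsilon=0$.

So $(h)=(u)$. Since $u$ is not a zero divisor, there is a unique way to multiply $\tau_1$ by a unit so that $\alpha(\tau_1)=u$. These normalized sections, together with the unit $u$ on $\bG_{m,F(X)}$, glue to an element of $\cM(Y)$. This element defines a strict log-like morphism $Y\to L_{F(X)}$ over $\bA^1_{F(X)}$, which is the required isomorphism.
\end{proof}

\begin{lem}\label{tau}
On the $n$-fold product $L_S\times_S\dots\times_SL_S$, the only section of the log structure whose image under $\alpha$ is $u_1\cdots u_n$ is $\tau_1\cdots\tau_n$.
\end{lem}

\begin{proof}
At a geometric point over $\bar s\to S$, such a section has the form $g\,m\prod\tau_i^{a_i}$, where $g$ is a unit and $m\in\cM_{S,\bar s}$. The germ of $u_1\cdots u_n$ on the fiber is non-zero, so $m$ is a unit. It remains to note that $\alpha$ is injective on the submonoid generated by the units and the $\tau_i$.
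\end{proof}

\begin{thm}\label{main}
Let $F:\cC\isom\cD$ be an equivalence between admissible categories over $S$ and $T$.
\begin{enumerate}
\item There is exactly one functorial family of isomorphisms of log schemes $\varphi_X:X\isom F(X)$.
\item There is exactly one isomorphism $\varphi:S\isom T$ such that $F$ is isomorphic to the functor given by composition with $\varphi$.
\end{enumerate}
In particular, by Lemma \ref{isadm}, Theorem \ref{A} holds.
\end{thm}

\begin{proof}
Proposition \ref{logline} gives functorial bijections
\[\vartheta:\cM(W)=\Hom_{\cC}(W,L_S)\isom\Hom_{\cD}(F(W),L_T)=\cM(F(W))\]
that commute with $\alpha$. To check that they are multiplicative, it suffices to treat the universal pair $\tau_1,\tau_2$ on $W=L_S\times_SL_S$. Here $F(W)=L_T\times_TL_T$ and $\vartheta(\tau_i)=\tau_i$, so Lemma \ref{tau} gives $\vartheta(\tau_1\tau_2)=\tau_1\tau_2$.

The affine schemes \'etale over $\underline X$ define objects of $\cC$, and they generate the \'etale topology of $\underline X$. By Lemma \ref{strict}, $\vartheta$ therefore defines an isomorphism of log structures $\cM_X\isom\cM_{F(X)}$, functorially in $X$. This proves existence in (i).

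Two families as in (i) differ by a functorial family of automorphisms $\psi_X$ of the log schemes $X\in\cC$. Each $\psi_X$ preserves all affine open subsets, so it is the identity on $|X|$. The family commutes with the zero section of $\bA^1_X$, so it preserves the ideal $(u)$. By Lemma \ref{rigid}, it is the identity on underlying schemes. By Lemma \ref{tau}, $\psi_{L_S}$ fixes $\tau$. By functoriality, $\psi_W$ then fixes $\cM(W)$ for every $W\in\cC$, and in particular for affine $W$ strict and \'etale over $X$. Hence $\psi_X=\id$.

For (ii), put $\varphi=\varphi_S$. By functoriality, $\varphi_X$ is an isomorphism over $T$ from the composite $X\to S\xrightarrow{\varphi}T$ to $F(X)$. If $\varphi_1$ is another isomorphism as in (ii), then the corresponding isomorphism of functors is a family as in (i). So it equals $(\varphi_X)_X$, and taking $X=S$ gives $\varphi_1=\varphi$.
\end{proof}

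\begin{proof}[Proof of Corollary \ref{B}]
We claim that $\overline{\bl}$ consists of exactly those of the five conditions that hold for all objects of $\Sch^\star_{\bl/S}$.

A finitely generated algebra over a ring with Noetherian spectrum has Noetherian spectrum \cite{OP}. Hence, if $|S|$ is locally Noetherian, every $\underline S$-scheme of finite type is quasi-separated. It follows that all objects satisfy the conditions in $\overline{\bl}$.

For the converse, choose a closed point $x$ of an affine open subset of $S$. Each of the following $S$-schemes fails exactly the conditions listed next to it:
\begin{center}
\begin{tabular}{ll}
$\Spec k(x)[u]/(u^2)$ & red\\
an infinite disjoint union of copies of $x$ & qcpt, ft\\
$\bA^\infty_x$ & ft\\
$\bA^1_x$ with doubled origin & sep\\
$\bA^\infty_x$ with doubled origin & qsep, sep, ft.
\end{tabular}
\end{center}
If $|S|$ is not locally Noetherian, then some open immersion $U\to S_\red$ is not quasi-compact. Two copies of $S_\red$ glued along $U$ then fail exactly qsep and sep. These examples prove the claim.

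Moreover, $\Sch^{\mathrm{fine}}_{\bl/S}$ contains a non-saturated log point over $x$. Necessity now follows from Theorem \ref{A}. Sufficiency holds because $\bl$ and $\overline{\bl}$ define the same category.
\end{proof}

\section{A Non-quasi-separated Counterexample}\label{sec:example}

In this section, we prove Theorem \ref{C}. We construct an automorphism $\rho$ of an affine scheme which, near a certain point, lifts canonically to every quasi-separated object of finite type. We then use these lifts to alter gluing data.

Put
\[A_i=\bQ[\pi]_{(\pi)}[z_1,\dots,z_i]\big/\bigl(z_j^2-1-j\pi\bigr)_{1\le j\le i},\qquad A=\bigcup_iA_i.\]
The elements $1+j\pi$ are independent modulo squares in $\bQ(\pi)$. So each $A_i$ is a domain, finite and \'etale over $\bQ[\pi]_{(\pi)}$. The ring $A$ is a one-dimensional domain, free over each $A_i$, and $K=A[1/\pi]$ is a field. The derivation $d/d\pi$ extends to a derivation $\partial$ of $A$.

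The maximal ideals of $A$ correspond to the sequences of values $\pm1$ of the $z_j$. Let $x$ be the point at which all values are $1$. For $n\geq1$, let $y_n$ be the point at which only $z_n$ has value $-1$, and let $\mathfrak m_n$ be its ideal. Put
\[N_n=A/\mathfrak m_n^{n+1}\cong\bQ[\pi]/(\pi^{n+1}),\qquad N=\bigoplus_{n\geq1}N_n,\qquad B=A\oplus N,\]
where $N$ is an ideal of square zero in $B$. Let $\Sigma=\Spec B$ and $U=\Sigma\setminus\{x\}$. The open sets $D(z_n-1)$ cover $U$, and $D(z_n-1)$ contains $y_m$ only for $m=n$. Hence the module of sections of $N$ over $U$ is $\prod_nN_n$.

Let $\rho$ be the automorphism of $\Sigma$ such that $\rho^\#$ is the identity on $A$ and multiplication by $1-\pi^n$ on $N_n$. Its inverse acts on $N_n$ by $1+\pi^n$. For $\lambda\in\prod_nN_n$, let $\sigma_\lambda$ be the automorphism of $U$ given by
\[\sigma_\lambda^\#(a+\nu)=a+\nu+\partial(a)\lambda\qquad(a\in A,\ \nu\in N).\]
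All these automorphisms are the identity on topological spaces, and
\begin{equation}\label{conj}
\sigma_\lambda\sigma_\mu=\sigma_{\lambda+\mu},\qquad\rho\sigma_\lambda\rho^{-1}=\sigma_{\lambda^*},\quad\text{where }\lambda_n^*=(1+\pi^n)\lambda_n.
\end{equation}

Below, $\Omega$ denotes an affine open neighborhood of $x$ in $\Sigma$, with the trivial log structure. By shrinking $\Omega$, we can exclude any finite set of the points $y_n$. For $X$ over $\Omega$, we write $X_0\subset X$ for the closed subscheme defined by $N\cO_X$.

\begin{lem}\label{unique}
Let $X,Y$ be log schemes of finite type over $\Omega$. Let $f,g:X\to Y$ be morphisms that lie over the same power of $\rho$ and agree on $X_0$. Then $f=g$ after shrinking $\Omega$.
\end{lem}

\begin{proof}
Since $X_0\subset X$ is a nilpotent thickening, the pull-backs of an \'etale $Y$-scheme under $f$ and $g$ are canonically identified. As $X$ is quasi-compact, we may work \'etale locally. So we may assume that $X$ and $Y$ are affine, and that $Y$ has a finitely generated chart $P$.

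Let $b$ run through finitely many generators of the $B$-algebra $\cO(Y)$, and let $p$ run through finitely many generators of $P$. Then $f^\#(b)-g^\#(b)$ and $f^\flat(p)/g^\flat(p)-1$ lie in $N\cO(X)$. They involve only finitely many summands $N_n$. Once the corresponding points $y_n$ are removed from $\Omega$, they all vanish, and $f=g$.
\end{proof}

\begin{lem}\label{lift}
Let $X$ be a quasi-separated log scheme of finite type over $\Omega$. After shrinking $\Omega$, there is an automorphism $\rho_X$ of $X$ over $\rho$ that is the identity on $X_0$. It is unique up to shrinking $\Omega$. Every $\Omega$-morphism between such log schemes commutes with these automorphisms after shrinking $\Omega$.
\end{lem}

\begin{proof}
The last two assertions follow from Lemma \ref{unique}. By the same lemma, it suffices to construct endomorphisms over $\rho$ and $\rho^{-1}$ that are the identity on $X_0$.

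First, assume that $X$ is affine and has a finitely generated chart $P$. Write $\cO(X)=B[\mathbf u]/J$, where $\mathbf u=(u_1,\dots,u_r)$. Let $J_0\subset A[\mathbf u]$ be the image of $J$, and put
\[\widetilde J=J_0K[\mathbf u]\cap A[\mathbf u].\]
Choose $i$ such that $J_0K[\mathbf u]$ is generated by elements of $A_i[\mathbf u]$, and put $\widetilde J_i=\widetilde J\cap A_i[\mathbf u]$. The ring $A_i[\mathbf u]/\widetilde J_i$ has no $\pi$-torsion. By flatness, neither has $A[\mathbf u]/\widetilde J_iA[\mathbf u]$. Hence $\widetilde J=\widetilde J_iA[\mathbf u]$, and this ideal is finitely generated. So there is an integer $c\geq0$ with $\pi^c\widetilde J\subset J_0\subset\widetilde J$. Choose $g_1,\dots,g_s\in J$ whose images generate $\pi^c\widetilde J$.

For $g\in B[\mathbf u]$, let $g^{(n)}$ be its component in $N_n[\mathbf u]$. Choose $n_0\geq c$ such that $g_j^{(n)}=0$ for all $j$ and all $n\geq n_0$. Given any $g\in J$, there are $h_j\in A[\mathbf u]$ such that
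\[\nu=\pi^cg-\sum_jh_jg_j\ \in\ J\cap N[\mathbf u].\]
By the Chinese remainder theorem, each $\nu^{(n)}$ lies in $A\nu\subset J$. For $n\geq n_0$, we have $\nu^{(n)}=\pi^cg^{(n)}$, and hence $\pi^ng^{(n)}\in J$.

Extend $\rho^{\pm1}$ to $B[\mathbf u]$ by fixing the variables. This changes $g$ by $\mp\sum_n\pi^ng^{(n)}$. So $J$ is preserved over any $\Omega$ that excludes the $y_n$ with $n<n_0$, and we obtain lifts of $\rho^{\pm1}$ to $\underline X$. After shrinking further, these lifts fix the images in $\cO(X)$ of the generators of $P$. They then extend to the log structure by acting trivially on $P$.

In general, choose a strict \'etale surjection $X_1\to X$, where $X_1$ is a finite disjoint union of affine log schemes with charts. Since $X$ is quasi-separated, $X_1\times_XX_1$ is of finite type over $\Omega$. Compose the lift of $\rho^{\pm1}$ on $X_1$ with $X_1\to X$. By Lemma \ref{unique}, the two pull-backs of this morphism to $X_1\times_XX_1$ agree after shrinking $\Omega$. It therefore descends to the required endomorphism of $X$.
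\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $\epsilon=(1,1,\dots)\in\prod_nN_n$. For $\mu\in\prod_nN_n$, glue three copies $\Sigma_0,\Sigma_1,\Sigma_2$ of $\Sigma$ to a scheme $S(\mu)$ as follows: identify $U\subset\Sigma_0$ with $U\subset\Sigma_1$ by $\sigma_\epsilon$, and with $U\subset\Sigma_2$ by $\sigma_\mu$. This scheme is quasi-compact, irreducible, and one-dimensional. Put
\[S=S(\epsilon),\qquad T=S(\epsilon^*).\]

First, we construct the equivalence. For every $\Omega$, the open subschemes $\Sigma_0\cup\Sigma_1$ and $\Omega\subset\Sigma_2$ cover $S(\mu)$, and the first of them does not depend on $\mu$. The conditions in $\bl$ are local on the base. Hence $\Sch^\star_{\bl/S(\mu)}$ is equivalent to the category of triples $(X,Y,\phi)$, where
\begin{itemize}
\item $X$ is an object over $\Sigma_0\cup\Sigma_1$,
\item $Y$ is an object over some $\Omega$, and
\item $\phi$ is an isomorphism, lying over $\sigma_\mu$, from the restriction of $X$ to $\Omega\cap U\subset\Sigma_0$ to $Y|_{\Omega\cap U}$.
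\end{itemize}
Morphisms are pairs of morphisms compatible with the isomorphisms $\phi$. All data over $\Omega$ and $\Omega\cap U$ are taken up to shrinking $\Omega$.

Let $\rho_X$ and $\rho_Y$ be the automorphisms given by Lemma \ref{lift} for $X|_{\Sigma_0}$ and $Y$. Consider the assignment
\[(X,Y,\phi)\longmapsto(X,Y,\rho_Y\,\phi\,\rho_X^{-1}).\]
By \eqref{conj}, it takes triples for $\mu=\epsilon$ to triples for $\mu=\epsilon^*$. By the last assertion of Lemma \ref{lift}, it defines a functor that leaves the pairs of morphisms unchanged. An inverse is given by $\phi\mapsto\rho_Y^{-1}\phi\rho_X$. This equivalence and its inverse preserve triviality of log structures, so the categories of schemes are equivalent as well.

Next, suppose that there is an isomorphism $S\isom T$. The reduction of either scheme is integral. On it, the three copies of $x$ are the only points whose local ring, as a subring of the function field, is shared with another point. Hence the isomorphism carries the three charts $\Sigma_i$ of $S$ to those of $T$, in some order.

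In $S$, the transition map between $\Sigma_1$ and $\Sigma_2$ is the identity of $U$, which extends to $\Sigma$. Therefore one of the transition maps of $T$ extends to an automorphism of $\Sigma$. This transition map is $\sigma_\lambda$ for some
\[\lambda\in\{\pm\epsilon,\ \pm\epsilon^*,\ \pm(\epsilon^*-\epsilon)\}.\]
Then $\lambda=\sigma_\lambda^\#(\pi)-\pi$ is the restriction of an element of $B$. This element vanishes at the generic point, so it lies in $N=\bigoplus_nN_n$. But $\lambda_n$ is $\pm1$, $\pm(1+\pi^n)$, or $\pm\pi^n$, which is non-zero in $N_n$ for every $n$. This contradiction shows that $S\not\cong T$.
\end{proof}

\end{document}
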